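# A short proof of the moment bound for the conditional-sum-of-squares estimator in ARFIMA models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Huang and Ing proved that the conditional-sum-of-squares estimator of an ARFIMA model satisfies $\mathbb E|\hat\eta_n-\eta_0|^q=O(n^{-q/2})$ when the memory parameter ranges over an arbitrary compact interval. We give a short proof whose only probabilistic input is Burkholder's inequality. The main step is a deterministic inequality that bounds the criterion from below, in its nonstationary range, by a short-memory criterion. The proof also gives a stronger theorem. For $q\ge2$ it needs $q$ moments instead of more than $4q$, no smoothness of the innovation law, and no interior-point condition.

## 1. Known results and the new statement

Fix integers $p_1,p_2\ge0$ and put $p=p_1+p_2$. For $\theta=(\alpha_1,\dots,\alpha_{p_1},\beta_1,\dots,\beta_{p_2})$ let
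$$A_\theta(z)=1-\sum_{j=1}^{p_1}\alpha_jz^j,\qquad M_\theta(z)=1-\sum_{j=1}^{p_2}\beta_jz^j .$$
The parameter $\eta=(\theta,d)$ ranges over a compact set $K\subset\mathbb R^{p+1}$ containing the true value $\eta_0=(\theta_0,d_0)$. Write $A_0=A_{\theta_0}$ and $M_0=M_{\theta_0}$. We make the usual assumption:

**(P)** For every $(\theta,d)\in K$, the polynomials $A_\theta$ and $M_\theta$ have no zero in $|z|\le1$. Moreover $A_0$ and $M_0$ are coprime, and $\deg A_0=p_1$ or $\deg M_0=p_2$.

With $B$ the backshift operator, the data satisfy
$$A_0(B)(1-B)^{d_0}y_t=M_0(B)\varepsilon_t,\qquad y_t=\varepsilon_t=0\ \text{ for }t\le0 .$$
The conditional-sum-of-squares (CSS) estimator $\hat\eta_n$ is any measurable minimizer over $K$ of
$$S_n(\eta)=\sum_{t=1}^n\varepsilon_t(\eta)^2,\qquad \varepsilon_t(\eta)=A_\theta(B)M_\theta(B)^{-1}(1-B)^dy_t .$$
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_q$ for the $L^q$ norm.

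### Previous work

The residuals $\varepsilon_t(\eta)$ have memory parameter $d_0-d$. Thus $S_n(\eta)/n$ converges for $d>d_0-\frac12$ and diverges for $d<d_0-\frac12$, and this makes even consistency delicate. Hualde and Robinson [5] proved consistency and asymptotic normality, treating four ranges of $d$ by separate arguments. Later work covers multivariate models [8], deterministic trends [4] and order selection [6].

For moments, Chan and Ing [3] treated ARMA models. The ARFIMA result is the following.

**Theorem A** (Chan, Huang and Ing [2, Theorem 2.1]). *Let $K=\Pi\times[L,U]$, with all the conditions in (P) holding at every $\theta\in\Pi$, and let $\eta_0$ be interior to $K$. Let the $\varepsilon_t$ be independent and centered, with $\sup_t\mathbb E|\varepsilon_t|^{4q_1}<\infty$ for some $q_1>q\ge1$. Suppose there are constants $C_1>0$ and $\gamma,h_0\in(0,1]$ such that, for all $t$ and all unit vectors $v\in\mathbb R^t$,*
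$$\mathbb P\{a<v^{\mathsf T}(\varepsilon_t,\dots,\varepsilon_1)\le b\}\le C_1(b-a)^{\gamma}\quad\text{whenever }0<b-a\le h_0. \tag{A1}$$
*Then $\mathbb E|\sqrt n(\hat\eta_n-\eta_0)|^q=O(1)$.*

The only proof of Theorem A that I know of is the original one. It has four parts:

1. A uniform negative moment bound, proved by small-ball estimates, a covering argument and a five-case analysis around $d_0-\frac12$.
2. A slicing of the range of $d$, with a separate rate on each slice.
3. Seven uniform estimates for derivatives of the residuals. One is a second negative moment bound, proved in a supplement.
4. The local argument and maximal inequalities of [3].

### What is new

Our assumption on the innovations is the following.

**(E$_q$)** The sequence $(\varepsilon_t)$ is adapted to a filtration $(\mathcal F_t)$, and there are constants $\mu,\kappa>0$ such that, almost surely for all $t\ge1$,
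$$\mathbb E[\varepsilon_t\mid\mathcal F_{t-1}]=0,\qquad \mathbb E[|\varepsilon_t|^q\mid\mathcal F_{t-1}]\le\mu^q,\qquad \mathbb E[\min(\varepsilon_t^2,1)\mid\mathcal F_{t-1}]\ge\kappa .$$

This holds, for instance, for every centered nondegenerate i.i.d. sequence with $q$ moments, including discrete ones.

**Theorem 1.** *Let $q\ge2$ and assume (P) and (E$_q$). There is a constant $C$ such that*
$$\mathbb E|\sqrt n(\hat\eta_n-\eta_0)|^q\le C\qquad\text{for all }n\ge1 .$$

**Theorem 1 implies Theorem A.** Taking $v=(1,0,\dots,0)$ in (A1) gives an $h\in(0,1)$ with $\mathbb P(|\varepsilon_t|<h)\le\frac12$ for all $t$. So (E$_{4q_1}$) holds for the natural filtration, with $\kappa=h^2/2$. Theorem 1 bounds the moment of order $4q_1$, and hence the moment of order $q$.

Our proof uses none of the four parts above, and no prior consistency result. When $d$ is well below $d_0$, we replace $(1-B)^{d-d_0}$ by $(1-rB)^{d-d_0}$, with a fixed $r<1$. For every data set, this can increase the sum of squares only by a factor close to $1$. The new filter has exponentially decaying coefficients, so the point $d_0-\frac12$ plays no role. A single quadratic inequality then gives the rate on all of $K$ at once.

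Several ingredients are classical. The damped filter is the tempered fractional difference (see [7]), and Lemma 1 is an instance of the multiplier bound for the Hardy space $H^2$. Splitting the criterion into diagonal and off-diagonal parts is standard and appears in [5]. Hualde and Nielsen [4] use a deterministic comparison in the opposite direction, passing to a more strongly integrated series. I have not seen damping used to bound the CSS criterion.

## 2. Notation

Constants $C,c>0$ do not depend on $n$ or $\eta$. For real or complex martingale differences $X_i$ and $q\ge2$, Burkholder's inequality [1] states that $\|\sum X_i\|_q^2\le C_q\|\sum|X_i|^2\|_{q/2}$. By Minkowski's inequality,
$$\Big\|\sum_iX_i\Big\|_q^2\le C_q\sum_i\|X_i\|_q^2. \tag{1}$$

Put $\delta=d-d_0$, $N=A_\theta M_0$ and $D=M_\theta A_0$. For $0<r\le1$ define
$$\phi_{\eta,r}(z)=(1-rz)^\delta\,\frac{N(z)}{D(z)},\qquad \phi_\eta=\phi_{\eta,1}.$$
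Then $\varepsilon_t(\eta)=\phi_\eta(B)\varepsilon_t$, and $\phi_{\eta_0,r}=1$ for every $r$.

Let $m=2p+1$. For a power series $f=\sum_{k\ge0}f_kz^k$ with $f_0=1$, set
$$S(f)=\sum_{t=1}^n\big(f(B)\varepsilon_t\big)^2,\qquad [f]=\Big(\sum_{k=1}^m|f_k|^2\Big)^{1/2}.$$
Thus $S_n(\eta)=S(\phi_\eta)$ and $S_n(\eta_0)=S(1)=\sum_{t\le n}\varepsilon_t^2$. Expanding the squares gives
$$S(f)=\sum_{t=1}^n\varepsilon_t^2\sum_{k=0}^{n-t}f_k^2+Q(f),$$
where
$$Q(f)=\sum_{1\le s<t\le n}a_{st}\,\varepsilon_s\varepsilon_t,\qquad a_{st}=2\sum_{k=0}^{n-t}f_kf_{k+t-s}.$$
If $f$ has real coefficients, dropping nonnegative terms yields
$$S(f)\ge S(1)+[f]^2\,V+Q(f),\qquad\text{where } V=\sum_{t=1}^{n-m}\varepsilon_t^2. \tag{2}$$

## 3. Three lemmas

The first two lemmas are deterministic.

**Lemma 1 (damping).** *If $\eta\in K$, $\delta<0$ and $0<r<1$, then $S(\phi_{\eta,r})\le r^{2\delta}S(\phi_\eta)$.*

*Proof.* We have $\phi_{\eta,r}=g\,\phi_\eta$ with $g(z)=(1-z)^{-\delta}(1-rz)^{\delta}$. This function is holomorphic in the unit disc and continuous on its closure. For $|z|\le1$ we have $|1-z|\le|r^{-1}-z|$, and so $|g(z)|\le r^{\delta}$.

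Let $x(z)=\sum_{t=1}^n\varepsilon_t(\eta)z^t$. For $1\le t\le n$, the coefficient of $z^t$ in $gx$ is $\phi_{\eta,r}(B)\varepsilon_t$. By Parseval's identity,
$$S(\phi_{\eta,r})\le\frac1{2\pi}\int_0^{2\pi}|g(e^{i\lambda})x(e^{i\lambda})|^2\,d\lambda\le r^{2\delta}S(\phi_\eta).\qquad\square$$

**Lemma 2 (identification).** *For all $\eta\in K$ we have $|\eta-\eta_0|\le C[\phi_\eta]$.*

*Proof.* Write $\phi=\phi_\eta$. Differentiating in $z$ gives
$$T:=-\delta ND+(1-z)(N'D-ND')=(1-z)^{1-\delta}D^2\,\phi' .$$
The first expression shows that $T$ is a polynomial of degree at most $2p=m-1$. Up to that degree, the coefficients of $\phi'$ are $O([\phi])$, and those of $(1-z)^{1-\delta}D^2$ are bounded on $K$. So all coefficients of $T$ are $O([\phi])$. Now $T(1)=-\delta N(1)D(1)$, and $|N(1)D(1)|$ is bounded away from zero on $K$. Hence $|\delta|\le C[\phi]$.

It follows that the coefficients of $(1-z)^{-\delta}\phi-1$ up to degree $p$ are $O([\phi])$. The same is then true of all coefficients of the polynomial
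$$D\cdot\big((1-z)^{-\delta}\phi-1\big)=N-D=aM_0-bA_0,$$
where $a=A_\theta-A_0$ and $b=M_\theta-M_0$.

The linear map $\theta-\theta_0\mapsto aM_0-bA_0$ on $\mathbb R^p$ is injective. Indeed, suppose $aM_0=bA_0$. Coprimality and $a(0)=b(0)=0$ give $zA_0\mid a$ and $zM_0\mid b$. The degree condition in (P) forces one of $a,b$ to vanish, and then both do. Therefore $|\theta-\theta_0|\le C[\phi]$. $\square$

For the third lemma, put $K_1=\{\eta\in K:\delta\ge-\frac16\}$, and put $K_r=K$ for $r<1$.

**Lemma 3 (off-diagonal terms).** *Fix $r\in(0,1]$. For each $n$ there is a random variable $Z_r\ge0$ with $\|Z_r\|_q\le C_r\sqrt n$ and*
$$|Q(\phi_{\eta,r})|\le Z_r\,|\eta-\eta_0|\qquad\text{for all }\eta\in K_r .$$

*Proof.* The function $F(\eta)=Q(\phi_{\eta,r})$ is a random polynomial in $\eta$, and $F(\eta_0)=0$. We bound it at each point of a complex neighborhood of $K_r$, and then use holomorphy to get uniformity.

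Let $\Omega$ be the open $2h$-neighborhood of $K_r$ in $\mathbb C^{p+1}$. By compactness we can fix $h>0$ so small that $|D(z)|$ is bounded away from zero for $\eta\in\Omega$ and $|z|\le1+h$. If $r=1$, we also require $\operatorname{Re}\delta\ge-\frac15$ on $\Omega$.

*Step 1: coefficients.* Let $\eta\in\Omega$ and $f=\phi_{\eta,r}$. Since $|1-w|\le\exp(-\operatorname{Re}w+|w|^2/2)$, the $k$th coefficient of $(1-rz)^\delta$ has modulus
$$r^k\prod_{j=1}^k\Big|1-\frac{1+\delta}j\Big|\le Cr^k(k+1)^{-1-\operatorname{Re}\delta}\le C(k+1)^{-4/5}.$$
By Cauchy's estimate, the $j$th coefficient of $N/D$ is $O((1+h)^{-j})$. Convolving, and using $k+1\le(j+1)(k-j+1)$ for $0\le j\le k$, we get
$$|f_k|\le C(k+1)^{-4/5}. \tag{3}$$

*Step 2: a pointwise bound.* By (3),
$$|a_{st}|\le C\int_0^\infty u^{-4/5}(u+t-s)^{-4/5}\,du\le C(t-s)^{-3/5}.$$
Apply (1) first to the sum over $t$ and then, using (E$_q$), to the sum over $s$. For every $\eta\in\Omega$,
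$$\|F(\eta)\|_q^2\le C\sum_{t\le n}\Big\|\sum_{s<t}a_{st}\varepsilon_s\Big\|_q^2\le C\sum_{s<t\le n}(t-s)^{-6/5}\le Cn .$$

*Step 3: uniformity.* Let $Y=v_h^{-1}\int_\Omega|F|$, where the integral is with respect to Lebesgue measure and $v_h$ is the volume of a ball of radius $h$ in $\mathbb C^{p+1}$. Minkowski's integral inequality gives $\|Y\|_q\le C\sqrt n$. By the mean value property, $|F|\le Y$ on the $h$-neighborhood of $K_r$. Hence
$$|F(\eta)|\le Y|\eta-\eta_0|/h\qquad(\eta\in K_r).$$
For $|\eta-\eta_0|\ge h$ this is immediate. For $0<|\eta-\eta_0|<h$ it is Schwarz's lemma on the complex line through $\eta_0$ and $\eta$. Take $Z_r=Y/h$. $\square$

## 4. Proof of Theorem 1

Since $K$ is bounded, we may assume $n\ge2m$. Write $\Delta=|\eta-\eta_0|$. By Lemma 2, fix $c>0$ with $[\phi_\eta]^2\ge4c\Delta^2$ on $K$. Define
$$f_\eta=\begin{cases}\phi_\eta,&\delta\ge-\frac16,\\[2pt] \phi_{\eta,r},&\delta<-\frac16.\end{cases}$$

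As $r\uparrow1$, we have $[\phi_{\eta,r}]^2\to[\phi_\eta]^2$ and $r^{2\delta}\to1$ uniformly on $K$. Also $\Delta>\frac16$ in the second case. So by Lemma 1 we can fix $r<1$, independent of $n$, such that
$$[f_\eta]^2\ge3c\Delta^2\quad\text{and}\quad S(f_\eta)\le(1+c\Delta^2)S_n(\eta)\qquad\text{for all }\eta\in K. \tag{4}$$
Let $Z=Z_1+Z_r$. By Lemma 3, $\|Z\|_q\le C\sqrt n$ and $|Q(f_\eta)|\le Z\Delta$ on $K$.

Now take $\eta=\hat\eta_n$, so that $S_n(\eta)\le S(1)$. Combining (2) and (4),
$$S(1)+3c\Delta^2V-Z\Delta\le S(f_\eta)\le S(1)+c\Delta^2S(1).$$
Write $S(1)=V+R$, where $R=\sum_{t=n-m+1}^n\varepsilon_t^2$. We obtain
$$c\,(2V-R)\,|\hat\eta_n-\eta_0|\le Z. \tag{5}$$

It remains to see that $2V-R$ is rarely small. Let $G=\{R\le\kappa n/4\le V\}$.

Since $\|R\|_{q/2}\le m\mu^2$, Markov's inequality gives $\mathbb P(R>\kappa n/4)\le Cn^{-q/2}$. Next, put $\xi_t=\min(\varepsilon_t^2,1)$. Then
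$$V\ge\frac{\kappa n}2+\sum_{t=1}^{n-m}\big(\xi_t-\mathbb E[\xi_t\mid\mathcal F_{t-1}]\big).$$
By (1), the last sum has $L^q$ norm at most $C\sqrt n$. So $\mathbb P(V<\kappa n/4)\le Cn^{-q/2}$ as well.

On $G$ we have $2V-R\ge\kappa n/4$. Therefore (5) gives
$$\mathbb E|\hat\eta_n-\eta_0|^q\le\Big(\frac{4\|Z\|_q}{c\kappa n}\Big)^q+(\operatorname{diam}K)^q\,\mathbb P(G^c)\le Cn^{-q/2}.\qquad\blacksquare$$

## 5. A complement on prediction

The proof of Theorem 1 is complete. In [2] the negative moment bound is used a second time, to control the prediction error when $\hat\eta_n$ is far from $\eta_0$. That use can also be avoided.

The one-step CSS predictor has error $\varepsilon_{n+1}+H(\hat\eta_n)$, where $H(\eta)=\varepsilon_{n+1}(\eta)-\varepsilon_{n+1}$.

**Corollary 2.** *Assume (P) and (E$_q$) with $q\ge3$. Then $\|H(\hat\eta_n)\|_{q/3}\le Cn^{-1/2}$.*

*Proof.* The function $H$ is a polynomial in $\eta$ that vanishes at $\eta_0$. By (1) and (3) with $r=1$, we have $\|H(\eta)\|_q\le C$ on $\Omega$. Step 3 of Lemma 3 then gives $|H(\eta)|\le W|\eta-\eta_0|$ on $K_1$, with $\|W\|_q\le C$.

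For $\eta\in K\setminus K_1$, let $g=1/\phi_\eta=(1-z)^{-\delta}D/N$. Since $-\delta>0$, the argument of Step 1 shows that the coefficients of $g$ satisfy (3). From $\varepsilon_{n+1}=g(B)\varepsilon_{n+1}(\eta)$ and the Cauchy–Schwarz inequality,
$$|H(\eta)|=\Big|\sum_{k=1}^ng_k\,\varepsilon_{n+1-k}(\eta)\Big|\le C\,S_n(\eta)^{1/2}.$$
Here $|\eta-\eta_0|>\frac16$. Since $S_n(\hat\eta_n)\le S(1)$, in both cases
$$|H(\hat\eta_n)|\le W|\hat\eta_n-\eta_0|+C\,S(1)^{1/2}|\hat\eta_n-\eta_0|^2 .$$
Now use Hölder's inequality, Theorem 1 and $\|S(1)^{1/2}\|_q\le\mu\sqrt n$. $\square$

For $q>6$, the sequence $nH(\hat\eta_n)^2$ is therefore uniformly integrable. With Theorem 1, this gives
$$n\,\mathbb E\big[H(\hat\eta_n)^2\,\mathbf 1\{|\hat\eta_n-\eta_0|\ge\rho\}\big]\to0\qquad\text{for every }\rho>0 .$$
This is the conclusion of [2, Lemma 3.1]. There it is proved under (A1) with more than four moments, and applied with more than ten.
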